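# The exact approximation threshold of minimum-entropy tree extraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum-Entropy Tree-Extraction (MINETREX) asks for a spanning tree of an $n$-vertex digraph whose removal leaves the least indegree entropy. It was known that additive error $n/\ln 2\approx1.4427n$ bits is achievable, and that error $\delta n$ is NP-hard for some unspecified $\delta>0$. We show that the optimal constant is exactly $(\pi^2/6-1)/\ln 2=0.9304\ldots$. It is attained in polynomial time and approached arbitrarily closely in linear time. Every smaller constant is NP-hard, even for bounded degree. For undirected graphs we reduce the error per edge from $1.443$ to $0.541$ bits. This also improves the 1-bit guarantee for minimum entropy orientation.

## 1. Introduction

Graphs are loopless and may have parallel edges. They have $n$ vertices and $m$ edges. For a nonnegative vector $y$ with sum $\mu$, put
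$$H(y)=\sum_v y_v\ln(\mu/y_v),$$
where zero entries contribute zero. For a digraph $G$, let $H(G)$ be this quantity for the indegree vector. **Entropy is measured in nats unless bits are specified.** Divide by $\ln 2$ to obtain bits.

We study three problems.

- **MINETREX.** Given a weakly connected digraph $G$, choose a spanning tree $T$, ignoring directions, to minimise $H(G-T)$.
- **U-MINETREX.** Given a connected undirected graph, delete a spanning tree and orient the remaining edges to minimise $H$.
- **Minimum entropy orientation (MEO).** Orient all edges of an undirected graph to minimise $H$.

An algorithm has *error* $\gamma$ if it returns a solution of value at most $\mathrm{OPT}+\gamma$.

### Previous results

Ismaili Alaoui, Nakajima, Namrata and Wild [1] introduced the first two problems. Their data structure for unlabelled graphs uses space $H(G-T)$ plus terms independent of $T$. They gave linear-time algorithms with error $n-1$ for MINETREX and $m+n-1$ for U-MINETREX. They also showed that errors $\delta n$ and $\delta m$, respectively, are NP-hard for some unspecified $\delta>0$.

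For MEO, Cardinal, Fiorini and Joret [2] obtained error $m\ln2$, that is, one bit per edge. I know of no later improvement of any of these bounds.

### New results

Let
$$\kappa=\frac{\pi^2}{6}-1=0.64493\ldots$$

**Theorem 1.** Let $0<\varepsilon<\kappa$.

(a) MINETREX has a deterministic polynomial-time algorithm with error $\kappa(n-1)$. Error $(\kappa+\varepsilon)(n-1)$ is achievable in time $O(m/\varepsilon)$.

(b) Achieving error $(\kappa-\varepsilon)n$ is NP-hard, even on simple digraphs whose total degrees are bounded by a constant depending only on $\varepsilon$.

**Theorem 2.** There are deterministic polynomial-time algorithms with

(a) error $\min\{\,m-n+1,\ \tfrac38m+n-1\,\}$ for U-MINETREX;

(b) error $\tfrac38m$ for MEO.

In bits, with rounded constants, the comparison is as follows.

| | Previous | This paper |
|---|---|---|
| MINETREX, algorithm | $1.4427\,n$ | $0.9304\,n$ |
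| MINETREX, hardness | $\delta n$ | $(0.9304-\varepsilon)\,n$ |
| U-MINETREX, algorithm | $1.4427\,m+1.4427\,n$ | $0.5410\,m+1.4427\,n$ |
| MEO, algorithm | $m$ | $0.5410\,m$ |

Theorem 1 determines the best constant for MINETREX unless P = NP. It needs a new algorithm, since the algorithm of [1] can have error $(1-o(1))n$ nats (Section 2.4). The constant $3/8$ in Theorem 2 is not claimed to be optimal, and the algorithms for Theorem 2 are slower than the linear-time algorithms of [1, 2].

Running times refer to the word RAM. Evaluating a logarithm to $O(\log m)$ bits counts as one step.

### Sources of ideas

Lemma 3 follows the greedy analyses of Wolsey [3] for submodular cover, of Cardinal, Fiorini and Joret [4] for minimum entropy set cover, and of Cardinal and Dumeunier [5] for concave costs. Bonchiş and Istrate [6] studied entropy minimisation over polymatroids, with an instance-dependent guarantee.

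The lower bound uses the set systems of Feige [7] and of Feige, Lovász and Tetali [8], as do [4, 5]. The relaxation in Section 4 extends the entropy of a convex corner [9], and the use of Gibbs' inequality there follows [2].

## 2. The algorithm for MINETREX

### 2.1 A greedy lemma for matroids

Consider a matroid of rank $N$ on a set $E=\bigcup_v E_v$. The sets $E_v$ may overlap. Each $v$ has a nonincreasing *price function* $p_v:\{1,\dots,|E_v|\}\to\mathbb R$.

A *solution* is a base partitioned into parts $B_v\subseteq E_v$. Its cost is $\sum_v|B_v|\,p_v(|B_v|)$, where empty parts cost zero.

The algorithm maintains an independent set $F$, initially empty. Put
$$r_v=\operatorname{rank}(F\cup E_v)-|F|.$$
These numbers never increase as $F$ grows. If $r_v>0$, the *current price* of $v$ is $p_v(r_v)$. Current prices therefore never decrease.

To *take* $v$ is to add $r_v$ elements of $E_v$ to $F$ while keeping $F$ independent. These elements form $B_v$, and afterwards $r_v=0$. A run is *$\varepsilon$-greedy* if it repeatedly takes some $v$ whose current price is within $\varepsilon$ of the smallest current price, until $F$ is a base.

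**Lemma 3.** Let $(B_v^*)$ be any solution, and put $x_v^*=|B_v^*|$. An $\varepsilon$-greedy run has cost at most
$$\varepsilon N+\sum_v\sum_{j=1}^{x_v^*}p_v(j).$$

*Proof.* Sort the $N$ numbers $p_v(j)$, for $1\le j\le x_v^*$, as $q_1\le\dots\le q_N$. Charge each element added to $F$ the price at which its part was taken. It suffices to show that the $i$th element is charged at most $q_i+\varepsilon$.

Consider the moment just before its part is taken, so $|F|\le i-1$. Extend $F$ to a base using $N-|F|$ elements of $\bigcup_v B_v^*$. At most $\min(x_v^*,r_v)$ of them lie in $B_v^*$. Hence
$$\sum_v\min(x_v^*,r_v)\ge N-i+1.$$

Let $\lambda$ be the smallest current price. Whenever $1\le j\le\min(x_v^*,r_v)$, we have $p_v(j)\ge p_v(r_v)\ge\lambda$. So at least $N-i+1$ of the sorted numbers are at least $\lambda$, which gives $q_i\ge\lambda$. The charge is at most $\lambda+\varepsilon$. ∎

### 2.2 Prices for tree extraction

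Let $E_v$ be the set of edges entering $v$, and put $d_v=|E_v|$. Indices with $d_v=0$ are omitted. Write $f(y)=y\ln y$ and $x_v=|T\cap E_v|$. Then
$$H(G-T)=f(m-n+1)-\sum_v f(d_v)+\sum_v\bigl(f(d_v)-f(d_v-x_v)\bigr).\tag{1}$$
Only the last sum depends on $T$. For $0\le z\le1$ define
$$\psi(z)=\sum_{k\ge1}\frac{z^k}{k(k+1)}=1+\frac{(1-z)\ln(1-z)}{z}.$$
Thus $\psi(0)=0$, $\psi(1)=1$, and $\psi'\ge\frac12$ on $[0,1)$. Set
$$p_v(j)=\frac{f(d_v)-f(d_v-j)}{j}=\ln d_v+1-\psi(j/d_v).\tag{2}$$
These prices decrease with $j$. By (1), MINETREX is the problem of Section 2.1 for the graphic matroid, up to an additive constant.

Fix $v$ and write $d=d_v$. Let $1\le x\le d$ and $z=x/d$. Since $\psi'\ge\frac12$,
$$\psi(j/d)\ge\int_{j-1}^j\psi(u/d)\,du+\frac1{4d}.$$
Summing over $j$ and integrating the series term by term gives
$$
\begin{aligned}
\sum_{j=1}^x p_v(j)-x\,p_v(x)
&\le x\psi(z)-\int_0^x\psi(u/d)\,du-\frac{x}{4d}\\
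&=x\sum_{k\ge1}\frac{z^k}{(k+1)^2}-\frac{x}{4d}
\ \le\ \Bigl(\kappa-\frac1{4m}\Bigr)x.
\end{aligned}
$$
Apply this with $x=x_v^*$ for an optimal tree. By Lemma 3, every $\varepsilon$-greedy tree satisfies
$$H(G-T)\le\mathrm{OPT}+\Bigl(\kappa+\varepsilon-\frac1{4m}\Bigr)(n-1).\tag{3}$$

This argument works for any matroid whose ground set is partitioned into classes of sizes $d_v$. It therefore improves the error in the general Theorem 1.1 of [1] by the factor $\kappa$ whenever the feasible vectors are the class counts of the bases of a matroid given by an independence oracle.

### 2.3 Linear-time implementation

**Lemma 4.** For $1/(4m)\le\varepsilon\le1$, an $\varepsilon$-greedy tree can be computed in time $O(m/\varepsilon)$.

*Proof.* Put $K=\lceil2/\varepsilon\rceil$. Use estimates $\tilde p_v(j)\in[p_v(j)-1/K,\ p_v(j)]$. Choose integers $\ell_v\ge0$ with $\ell_v\le\ln d_v\le\ell_v+2$. By (2), every price of $v$ lies in $[\ell_v,\ell_v+3]$.

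Run phases $b=0,1,\dots,K(\max_v\ell_v+3)$. In phase $b$, call $v$ *live* if $K\ell_v\le b\le K(\ell_v+3)$, and *dead* if $b>K(\ell_v+3)$. Examine every live vertex once. Take it if $r_v>0$ and $\tilde p_v(r_v)\le b/K$.

After phase $b$, every current price exceeds $b/K$:

- A vertex that is not yet live has price at least $\ell_v>b/K$.
- A live vertex with $r_v>0$ was rejected, and its price has not fallen since.
- A dead vertex has $r_v=0$, because it passes the price test in its last live phase.

The same statement holds initially with $b=-1$. A vertex taken in phase $b$ has price at most $(b+1)/K$, while all current prices exceed $(b-1)/K$. So the run is $\varepsilon$-greedy.

Each vertex is live in $O(K)$ phases, and there are $O(K\log(2m))$ phases. Let $E_{\rm live}$ and $E_{\rm dead}$ be the sets of edges with live and dead heads. It remains to execute a phase in amortised time $O(1+|E_{\rm live}|)$.

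*Finding components.* Before the first phase, compute a minimum spanning tree $M$ in which edges entering $v$ have weight $\ell_v$. This takes linear time [10]. Since $E_{\rm dead}$ consists of all edges below a weight threshold, it has the same components as $M\cap E_{\rm dead}$. Maintain these components by union–find along the known tree $M$, which takes constant amortised time per operation [11].

We have $F\subseteq E_{\rm dead}\cup E_{\rm live}$, and $F$ connects the endpoints of every edge of $E_{\rm dead}$. Hence $F$ has the same components as $E_{\rm dead}\cup(F\cap E_{\rm live})$. So $O(|E_{\rm live}|)$ find operations, followed by a graph search on $F\cap E_{\rm live}$, identify the $F$-components of all endpoints of live edges at the start of the phase.

*Examining vertices.* For live $v$, let $Q_v$ be the set of those components that meet $E_v$. Taking $v$ merges all of $Q_v$. Maintain a current cluster $C$ of components, initially empty, and repeat the following.

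1. If some unexamined live $v$ has $Q_v\cap C\ne\emptyset$, examine it. Here $r_v=|Q_v\setminus C|$.
2. Otherwise reset $C$ to $\emptyset$ and examine any unexamined live $v$. Here $r_v=|Q_v|-1$.
3. If $v$ is taken, add $Q_v$ to $C$.

The formulas for $r_v$ hold because an abandoned cluster meets no unexamined $Q_v$. With incidence lists and a queue, this process takes time $O(|E_{\rm live}|)$, including the selection of the new forest edges. ∎

Lemma 4 and (3) prove Theorem 1(a). The choice $\varepsilon=1/(4m)$ gives error $\kappa(n-1)$, and so also covers all smaller $\varepsilon$.

### 2.4 The earlier algorithm does not reach the threshold

The algorithm of [1] returns a minimum spanning tree in which edges entering $v$ have weight $d_v$. Define
$$\Psi(T)=\sum_v x_v\psi(x_v/d_v).$$
By (1) and (2),
$$H(G-T)=\text{constant}+\sum_v x_v\ln d_v-\Psi(T).\tag{4}$$

For large $q$ and $0\le i<q^2$, give a vertex $v_i$ the in-neighbours $iq^3+1,\dots,iq^3+q^4+i$. Then $n=(1+o(1))q^5$. The values $\ln d_{v_i}$ increase strictly with $i$ and differ by $o(1)$.

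Every minimum spanning tree has $x_{v_i}=q^3+2$ for $i\ge1$, so it has $\Psi=o(n)$. On the other hand, for the indices $i$ divisible by $q$, the edges from the first $q^4$ in-neighbours of $v_i$ form disjoint stars. Any spanning tree containing these stars has $\Psi=(1-o(1))n$. By (4), the earlier algorithm has error $(1-o(1))n$.

## 3. The matching lower bound

We use Feige's multi-prover theorem [7], which is also stated in [1, Appendix A].

**Theorem (Feige).** For every integer $h\ge2$ and every $\delta>0$, there are constants $A$, $B\ge3$ and $D$ with the following property. Consider a $D$-regular, $h$-partite, $h$-uniform hypergraph. It comes with a map $\pi_{r,i}:[B]\to[A]$ for every hyperedge $r$ and part $i$. A labelling of the vertices by $[B]$ gives $h$ projected labels on each hyperedge. It is NP-hard to distinguish these cases:

- Some labelling makes all $h$ projected labels equal on every hyperedge.
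- Under every labelling, at most a $\delta$ fraction of the hyperedges have two equal projected labels.

The next lemma is essentially in [7, 8]. We include a proof to obtain the exact form needed here.

**Lemma 5.** For every $\eta\in(0,1)$ there are constants $s$ and $c$ with the following property. Consider sets $S_1,\dots,S_a\subseteq X$, each of size $s$, where $|X|=ts$, $3t\le a\le\eta|X|$, and every point lies in at most $c$ sets. It is NP-hard to distinguish these cases:

- **Yes:** some $t$ of the sets partition $X$.
- **No:** for every $j\ge0$, any $j$ of the sets cover at most $(1-e^{-j/t}+\eta)|X|$ points.

*Proof.* Take an instance of Feige's problem with $t$ vertices, and hence $tD/h$ hyperedges. Put $J=\lceil B/\eta\rceil$. Let $X$ consist of the triples $(r,\omega,g)$, where $r$ is a hyperedge, $\omega\in[h]^A$ and $g\in[J]$. For a vertex $q$ in part $i$ and a label $b$, define
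$$S_{q,b}=\{(r,\omega,g):q\in r,\ \omega_{\pi_{r,i}(b)}=i\}.$$
Each set has size $s=Dh^{A-1}J$, and $|X|=ts$. There are $a=tB\le\eta|X|$ sets, and each point lies in at most $hB$ of them. If a labelling makes all projections agree, its $t$ sets partition $X$.

Now suppose the second case of Feige's theorem holds, and choose $j=\tau t$ sets. We may assume $\tau\le\tau_0:=\ln(1/\eta)$, since otherwise the claim is trivial. Let $k_r$ count the chosen sets $S_{q,b}$ with $q\in r$. Its average over $r$ is $\tau h$. So at most a $\tau_0h/L$ fraction of the hyperedges have $k_r>L$.

Call $r$ *colliding* if two chosen sets at different vertices of $r$ have the same projected label. Give every vertex a uniformly random label from those chosen at it, or an arbitrary label if there are none. A colliding hyperedge with $k_r\le L$ receives two equal projections with probability at least $L^{-2}$. So such hyperedges form at most an $L^2\delta$ fraction.

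Suppose $r$ is not colliding. Then each coordinate of $\omega$ has at most one value that causes $(r,\omega,g)$ to be covered, and at most $k_r$ coordinates have such a value. At least a $(1-1/h)^{k_r}$ fraction of the points over $r$ are therefore uncovered. By convexity, the uncovered fraction of $X$ is at least
$$(1-1/h)^{h\tau}-\tau_0h/L-L^2\delta.$$
Choose $h$ large, then $L$ large, then $\delta$ small. This makes the expression at least $e^{-\tau}-\eta$ for all $\tau\le\tau_0$. ∎

**Proof of Theorem 1(b).** Take an instance from Lemma 5. If the sets do not cover $X$, it is not a Yes instance and we are done.

Otherwise build a digraph on $X\cup\{v_1,\dots,v_a\}$. Include an edge $u\to v_i$ whenever $u\in S_i$, and a directed cycle through $v_1,\dots,v_a$. This digraph is simple, weakly connected and of bounded degree. It has $n\le(1+\eta)|X|$ vertices.

Every $v_i$ has indegree $d=s+1$, and all other indegrees are zero. Let $x_i$ count the tree edges entering $v_i$. By (4),
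$$H(G-T)=H_0-\Psi(T),\qquad \Psi(T)=\sum_i x_i\psi(x_i/d),$$
where $H_0$ is independent of $T$.

*Yes case.* Take all edges from $X$ into the $t$ vertices of the exact cover. Add the whole cycle except for one edge entering a vertex outside the cover. This is a spanning tree with $x_i=d$ at each cover vertex. Hence
$$\max_T\Psi(T)\ge td\ge|X|.\tag{5}$$

*No case.* Fix any spanning tree. For $0<\theta<1$ put
$$Z(\theta)=\sum_i\max(x_i-\theta d,\,0).$$
The identity $z\psi(z)=\int_0^z\frac{z-\theta}{1-\theta}\,d\theta$ gives
$$\Psi(T)=\int_0^1\frac{Z(\theta)}{1-\theta}\,d\theta.\tag{6}$$

Let $I=\{i:x_i>\theta d\}$ and $\tau=|I|/t$. The tree edges from $X$ into $\{v_i:i\in I\}$ form a forest on at most $|\bigcup_{i\in I}S_i|+|I|$ vertices. At most $|I|$ cycle edges enter these $v_i$. Therefore
$$\sum_{i\in I}x_i\le\Bigl|\bigcup_{i\in I}S_i\Bigr|+2a\le(1-e^{-\tau}+3\eta)|X|.$$
Also $d|I|\ge\tau|X|$. Since $1-e^{-\tau}-\theta\tau$ is maximised when $e^{-\tau}=\theta$,
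$$Z(\theta)\le(1-\theta+\theta\ln\theta+3\eta)|X|.\tag{7}$$
Because $x_i\le d$, we also have
$$Z(\theta)\le(1-\theta)(n-1)\le2(1-\theta)|X|.\tag{8}$$

In (6), use (7) for $\theta\le1-\eta$ and (8) for $\theta>1-\eta$. Observe that
$$\frac{1-\theta+\theta\ln\theta}{1-\theta}=\psi(1-\theta)\ge0,\qquad
\int_0^1\psi=\sum_{k\ge1}\frac1{k(k+1)^2}=1-\kappa.$$
We obtain
$$\Psi(T)\le\bigl(1-\kappa+3\eta\ln(1/\eta)+2\eta\bigr)|X|.\tag{9}$$

For small enough $\eta$, the bounds (5) and (9) differ by more than $(\kappa-\varepsilon/2)n$. Given an algorithm with error $(\kappa-\varepsilon)n$, we could distinguish the two cases by evaluating $\Psi$ on its output to within $\varepsilon n/8$. ∎

## 4. Undirected graphs

### 4.1 Error $m-n+1$

Put $\mu=m-n+1$; the case $\mu=0$ is trivial. Apply Lemma 3 to the cographic matroid, whose bases are the complements of spanning trees. Let $E_v$ be the edges incident with $v$, and let $p_v(j)=\ln(\mu/j)$. Orient $B_v$ towards $v$.

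The cost of a solution is then exactly its entropy. The 0-greedy rule takes a vertex with the largest $r_v$. If $y^*$ is an optimal indegree vector, the error is at most
$$\sum_v\ln\frac{(y_v^*)^{y_v^*}}{y_v^*!}\le\sum_v y_v^*=\mu.$$

For the rest of Theorem 2 we treat both problems together. Put $k=n-1$ for U-MINETREX. For MEO put $k=0$, delete isolated vertices, and read every "tree" as the empty set. We may assume $m>k$. We prove the error bound $\frac38m+k$.

The algorithm solves a convex relaxation and rounds it with the help of a large cut. The key point is that a large cut must exist whenever the relaxation is close to the optimum.

### 4.2 A convex relaxation

Let $P$ be the polytope of pairs $(s,w)$ such that $w$ is a probability vector on $V$ and $\mathbf 1-s$ is a convex combination of incidence vectors of forests. For MEO require $s=\mathbf 1$ instead. In both cases $\sum_e(1-s_e)\le k$.

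For $e=uv$ write $\sigma_e=w_u+w_v$, and define
$$R(s,w)=\sum_e s_e\ln\frac{s_e}{\sigma_e}.$$
This function is jointly convex and homogeneous of degree one.

**Lemma 6.** For any fixed $\varepsilon>0$, one can compute in polynomial time a point $x\in P$ with positive coordinates such that
$$\langle\nabla R(x),x-x'\rangle\le\varepsilon\qquad\text{for all }x'\in P.$$

*Proof.* Let $x_0=(\mathbf 1,\mathbf 1/n)\in P$ and $P_\eta=(1-\eta)P+\eta x_0$. On $P_\eta$ every coordinate is at least $\eta/n$. So the Hessian of $R$ is bounded there by a polynomial in $m/\eta$. Linear optimisation over $P_\eta$ reduces to finding a maximum-weight forest.

The Frank–Wolfe method reaches duality gap $\eta$ in $O(C/\eta)$ iterations, where $C$ is the Hessian bound times the squared diameter [12, Theorem 2]. It thus finds $x\in P_\eta$ with $\langle\nabla R(x),x-x''\rangle\le\eta$ for all $x''\in P_\eta$.

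Take $x''=(1-\eta)x'+\eta x_0$. By convexity,
$$(1-\eta)\langle\nabla R(x),x-x'\rangle
\le\eta+\eta\bigl(R(x_0)-R(x)\bigr)\le\eta(1+m\ln n+m).$$
Here we used $R(x)\ge\sum_e s_e\ln s_e\ge-m$. An inverse-polynomial $\eta$ suffices. ∎

Fix this point $x=(s,w)$ and write $R=R(x)$. For $e=uv$ define
$$\rho_e=\frac{\min(w_u,w_v)}{\max(w_u,w_v)}\in(0,1],
\qquad c(\rho)=\frac{\rho\ln2}{1+\rho}.$$

**Lemma 7.** There is a cut $C^*\subseteq V$ such that
$$\sum_{e\text{ not cut by }C^*}s_e\,c(\rho_e)\le\mathrm{OPT}-R+\varepsilon+\frac{k\ln2}{2}.$$

*Proof.* Take an optimal solution with tree $T^*$. Let $z$ be its indegree vector, normalised to have sum one. Then
$$\mathrm{OPT}\ge-\sum_{uv\notin T^*}\ln\max(z_u,z_v).$$
By homogeneity, $\langle\nabla R(x),x\rangle=R$. Lemma 6 with $x'=(\mathbf 1_{E\setminus T^*},z)$ therefore gives
$$R-\varepsilon\le\sum_{e\notin T^*}\Bigl(1+\ln\frac{s_e}{\sigma_e}\Bigr)-\sum_{e=uv\in E}\frac{s_e(z_u+z_v)}{\sigma_e}.$$
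Put $a_e=s_e\max(z_u,z_v)/\sigma_e$ and $b_e=s_e\min(z_u,z_v)/\sigma_e$. Subtracting, and dropping the nonnegative terms belonging to $T^*$, we get
$$\mathrm{OPT}-R+\varepsilon\ge\sum_{e\notin T^*}\bigl[(a_e-1-\ln a_e)+b_e\bigr].\tag{10}$$
Both parts of every summand are nonnegative.

Let $C^*=\{v:z_v>w_v\ln2\}$, and consider an uncut edge $e\notin T^*$.

- If both ends lie in $C^*$, then $b_e\ge s_e c(\rho_e)$.
- If neither end does, then $a_e\le(\ln2)/(1+\rho_e)=\ln2-c(\rho_e)$. For all $a>0$ we have $2a-1-\ln a\ge\ln2$, with the minimum at $a=\frac12$. Hence $a_e-1-\ln a_e\ge\ln2-a_e\ge c(\rho_e)$.

In either case the summand in (10) is at least $s_ec(\rho_e)$. Finally, each of the $k$ edges of $T^*$ has $s_ec(\rho_e)\le(\ln2)/2$. ∎

### 4.3 Rounding with a cut

Given positive vertex weights $W$, define for $e=uv$
$$\lambda_e=\ln\frac{\sum_i W_i}{\max(W_u,W_v)}\ge0.$$
Delete a maximum-weight spanning tree $T$ for $\lambda$; for MEO, delete nothing. Orient each remaining edge towards an endpoint of larger weight, and let $y$ be the resulting indegree vector. Then
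$$H(y)\le\sum_v y_v\ln\frac{\sum_i W_i}{W_v}
=\sum_{e\notin T}\lambda_e\le\sum_e s_e\lambda_e.\tag{11}$$
The first step is Gibbs' inequality. The last holds because $\mathbf 1-s$ is a convex combination of forests, and it is an equality for MEO.

Given a cut $C$, choose $W$ randomly as follows. With probability $\frac12$, replace $C$ by its complement. Draw independent uniform variables $\xi_v\in(0,1]$, and put
$$U_v=\tfrac12\bigl(\mathbf 1[v\in C]+\xi_v\bigr),\qquad W_v=2w_vU_v.$$
Each $U_v$ is uniform on $(0,1]$, so $\mathbb E\sum_v W_v=1$. Define
$$L(\rho)=\ln\frac{1+\rho}{2}+1-\frac\rho2,\qquad
\Delta(\rho)=\begin{cases}\rho/4,&\rho\le\frac12,\\[2pt]
\ln(2\rho)-\dfrac{3\rho}{4}+\dfrac1{4\rho},&\rho\ge\frac12.\end{cases}$$

**Lemma 8.** We have
$$\mathbb E\lambda_e\le-\ln\sigma_e+L(\rho_e)\mp\Delta(\rho_e),$$
with the minus sign if $C$ cuts $e$ and the plus sign otherwise.

*Proof.* Let $e=uv$ with $w_u\ge w_v$, and write $\rho=\rho_e$ and $\ln^+=\max(\ln,0)$. Jensen's inequality gives $\mathbb E\ln\sum_i W_i\le0$. Since $\mathbb E\ln U_u=-1$,
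$$\mathbb E\lambda_e\le-\ln\sigma_e+\ln\frac{1+\rho}{2}+1-\mathbb E\ln^+\frac{\rho U_v}{U_u}.$$

Let $\chi=-1$ on $(0,\frac12]$ and $\chi=1$ on $(\frac12,1]$. The joint density of $(U_u,U_v)$ at $(t,t')$ is $1\mp\chi(t)\chi(t')$, with the same sign convention. For $0<a\le1$, direct integration gives $\int_0^1\ln^+(a/t)\,dt=a$ and
$$h(a):=-\int_0^1\chi(t)\ln^+(a/t)\,dt=
\begin{cases}a,&a\le\frac12,\\1+\ln(2a)-a,&a\ge\frac12.\end{cases}$$
Therefore
$$\mathbb E\ln^+\frac{\rho U_v}{U_u}
=\frac\rho2\pm\int_0^1\chi(t')\,h(\rho t')\,dt'=\frac\rho2\pm\Delta(\rho).\qquad∎$$

**Lemma 9.** Let $\beta=0.3748$. On $(0,1]$ we have
$$\Delta\ge0,\qquad L-\tfrac34\Delta\le\beta,\qquad L+\Delta-c\le\beta.$$

*Proof.* On $(0,\frac12]$, the function $L-\frac34\Delta$ equals $\ln\frac{1+\rho}{2}+1-\frac{11}{16}\rho$. Its maximum is at $\rho=\frac5{11}$ and equals $\ln\frac8{11}+\frac{11}{16}<0.37$. On $[\frac12,1]$,
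$$L'=\frac{1-\rho}{2(1+\rho)}\le\frac{1-\rho}{3},\qquad
\Delta'=\frac{(1-\rho)(3\rho-1)}{4\rho^2}\ge\frac{1-\rho}{2}.$$
So $\Delta$ increases and $L-\frac34\Delta$ decreases there. This proves the first two claims.

Let $g=L+\Delta-c$. On $(0,\frac12]$ we have $g'=u-\frac14-u^2\ln2$, where $u=1/(1+\rho)\in[\frac23,1]$. This expression is concave in $u$ and positive at both endpoints, so $g$ increases. On $[\frac12,1]$,
$$g=\ln\bigl(\rho(1+\rho)\bigr)+1-\frac{5\rho}{4}+\frac1{4\rho}-\frac{\rho\ln2}{1+\rho},$$
$$g''=\frac{1-2\rho}{2\rho^3}+\frac{2\ln2-1-\rho}{(1+\rho)^3}\le0.$$
Thus $g$ lies below its tangent at $\frac34$. We have $g(\frac34)=0.37070\ldots$ and $g'(\frac34)=-0.01601\ldots$. Hence $g\le0.37071+0.01602/4<\beta$. ∎

### 4.4 Completing the proof of Theorem 2

Give edge $e$ the weight $s_e\Delta(\rho_e)\ge0$. Compute a cut $C$ of weight at least $\frac78$ of the maximum. The Goemans–Williamson algorithm [13], derandomised in [14], does this in polynomial time, since its ratio exceeds $0.878$.

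Compare $C$ with the cut $C^*$ of Lemma 7. Writing $L_e=L(\rho_e)$ and $\Delta_e=\Delta(\rho_e)$, with signs determined by $C$,
$$
\begin{aligned}
\sum_e s_e(L_e\mp\Delta_e)
&\le\sum_{e\text{ cut by }C^*}s_e\bigl(L_e-\tfrac34\Delta_e\bigr)
+\sum_{e\text{ not cut by }C^*}s_e(L_e+\Delta_e)\\
&\le\beta\sum_e s_e+\mathrm{OPT}-R+\varepsilon+\frac{k\ln2}{2}.
\end{aligned}
$$
The second inequality uses Lemmas 9 and 7. Also
$$-\sum_e s_e\ln\sigma_e=R+\sum_e s_e\ln\frac1{s_e}\le R+\sum_e(1-s_e).$$
Combining these with (11) and Lemma 8 yields
$$
\begin{aligned}
\mathbb E H(y)&\le\mathrm{OPT}+\varepsilon+\beta m+(1-\beta)\sum_e(1-s_e)+\frac{k\ln2}{2}\\
&\le\mathrm{OPT}+\varepsilon+\beta m+k,
\end{aligned}
$$
because $\sum_e(1-s_e)\le k$ and $(\ln2)/2<\beta$.

To derandomise, choose a prime $q>\max(n,10^5)$ with $q=O(n)$, and round every $\xi_v$ up to a multiple of $1/q$. No $W_v$ decreases, and $\mathbb E\sum_v W_v\le1+1/q$. So our bound increases by at most $m/q$.

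The analysis uses only the distributions of single variables $\xi_v$ and of pairs. We may therefore use the pairwise independent family
$$\xi_v=\frac{1+((i+jv)\bmod q)}{q},\qquad i,j\in\mathbb Z_q,$$
where $V=\{1,\dots,n\}$. Try all $2q^2$ outcomes, including the choice of complementing $C$, and return the best.

Take $\varepsilon=10^{-5}$. The slack $(\frac38-\beta)m=0.0002\,m$ absorbs $\varepsilon$, the term $m/q$, and numerical rounding. The error is at most $\frac38m+k$. For U-MINETREX, return the better of this solution and the one from Section 4.1. ∎

## References

1. Z. Ismaili Alaoui, T.-V. Nakajima, Namrata, S. Wild. Rooting out entropy: optimal tree extraction for ultra-succinct graphs. arXiv:2603.14649, 2026.
2. J. Cardinal, S. Fiorini, G. Joret. Minimum entropy orientations. *Operations Research Letters* 36 (2008), 680–683.
3. L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2 (1982), 385–393.
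4. J. Cardinal, S. Fiorini, G. Joret. Tight results on minimum entropy set cover. *Algorithmica* 51 (2008), 49–60.
5. J. Cardinal, C. Dumeunier. Set covering problems with general objective functions. arXiv:0802.2184, 2008.
6. C. Bonchiş, G. Istrate. Minimum entropy submodular optimization (and fairness in cooperative games). arXiv:1402.4343, 2014.
7. U. Feige. A threshold of ln n for approximating set cover. *Journal of the ACM* 45 (1998), 634–652.
8. U. Feige, L. Lovász, P. Tetali. Approximating min sum set cover. *Algorithmica* 40 (2004), 219–234.
9. I. Csiszár, J. Körner, L. Lovász, K. Marton, G. Simonyi. Entropy splitting for antiblocking corners and perfect graphs. *Combinatorica* 10 (1990), 27–40.
10. M. L. Fredman, D. E. Willard. Trans-dichotomous algorithms for minimum spanning trees and shortest paths. *Journal of Computer and System Sciences* 48 (1994), 533–551.
11. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *Journal of Computer and System Sciences* 30 (1985), 209–221.
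12. M. Jaggi. Revisiting Frank–Wolfe: projection-free sparse convex optimization. *ICML*, 2013.
13. M. X. Goemans, D. P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *Journal of the ACM* 42 (1995), 1115–1145.
14. S. Mahajan, H. Ramesh. Derandomizing approximation algorithms based on semidefinite programming. *SIAM Journal on Computing* 28 (1999), 1641–1663.
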